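\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\scrC{{\mathcal C}}
\def\scrD{{\mathcal D}}
\def\scrE{{\mathcal E}}
\def\scrK{{\mathcal K}}
\def\scrM{{\mathcal M}}
\def\SL{\operatorname{SL}}
\def\tr{\operatorname{tr}}
\def\rn{\mathrm n}
\def\ra{\mathrm a}
\def\ru{\mathrm u}
\def\rv{\mathrm v}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Short incomplete Gauss sums for all moduli and all lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an incomplete quadratic Gauss sum of length $N$ and modulus $q$, with random numerator, obeys the limit law of theta sums whenever $N\to\infty$ and $N/q\to0$. This was known when $q$ is a fixed multiple of a prime and $N/q^{3/4}\to\infty$. The law holds already in almost all intervals of numerators of the shortest possible length. The weight may be any function of bounded variation. For general Riemann integrable weights the law has a threshold at $N=q/\tau(q)^{1+o(1)}$, where $\tau$ is the divisor function.
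\end{abstract}

\maketitle

\section{Introduction}

Let $f:\RR\to\RR$ be compactly supported, let $q\in\NN$, and let $p$ lie in the unit group $\ZZ_q^\times$ of $\ZZ_q=\ZZ/q\ZZ$. We study
\begin{equation}
g_f(p,q,N)=\sum_{h\in\ZZ}f\Big(\frac hN\Big)\,e_q(ph^2),
\end{equation}
where $e(t)=\exp(2\pi \mathrm i t)$ and $e_q(t)=e(t/q)$. This is the value at $\xi=p/q$ of the theta sum
\begin{equation}
S_f(\xi,N)=\sum_{h\in\ZZ}f\Big(\frac hN\Big)\,e(\xi h^2).
\end{equation}
If $f$ is Riemann integrable and $\xi$ is uniform on $\TT=\RR/\ZZ$, the law of $S_f(\xi,N)/\sqrt N$ converges as $N\to\infty$ to a probability measure $\nu_f$ on $\CC$. This goes back to Jurkat and van Horne \cite{JvH} for the absolute value, and to Marklof \cite{Marklof} in the complex plane.

Demirci Akarsu and Marklof \cite{DM} found that Gauss sums of length $N\asymp q$ follow a different law. Demirci Akarsu \cite[Theorem 1]{DA} then proved that $\nu_f$ is the limit law of $g_f(p,q,N)/\sqrt N$ if $q$ is a fixed multiple of a prime, $N/q\to0$, $N^{4/3}/q\to\infty$, and $p/q$ is drawn from a fixed set $\scrD\subset\TT$. She conjectured that $N^{4/3}/q\to\infty$ can be replaced by $N\to\infty$. We prove this conjecture. We also allow every modulus, and we let $\scrD$ vary with $q$.

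\begin{thm}\label{thm1}
Let $f$ be compactly supported and of bounded variation. Consider any sequence of triples $(q,N,\scrD)$, where $\scrD\subset\TT$ is a union of $R$ arcs and $|\ZZ_q^\times\cap q\scrD|\gg\varphi(q)$, such that
\begin{equation}\label{cond}
N\to\infty,\qquad \frac Nq\to0,\qquad \frac{R}{\min\{N^2,\varphi(q)\}}\to0 .
\end{equation}
Then, for every bounded continuous $F:\CC\to\RR$,
\begin{equation}\label{law}
\frac1{|\ZZ_q^\times\cap q\scrD|}\sum_{p\in\ZZ_q^\times\cap q\scrD}F\bigg(\frac{g_f(p,q,N)}{\sqrt N}\bigg)\to\int_\CC F(z)\,\nu_f(dz).
\end{equation}
Under the first two conditions in \eqref{cond}, the same holds for every fixed $\scrD$ of positive measure whose boundary has measure zero.
\end{thm}

This covers the classical sums $\sum_{h=1}^Ne_q(ph^2)$. Each of the three conditions \eqref{cond} is best possible, see Remark \ref{sharp}. For Riemann integrable weights, the class treated in \cite{DA}, the arithmetic of $q$ matters.

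\begin{thm}\label{thm2}
Fix $0<\epsilon<1$.
\begin{enumerate}
\item[(i)] If in addition $N\tau(q)^{1+\epsilon}/q\to0$, then Theorem \ref{thm1} holds for every compactly supported Riemann integrable $f$.
\item[(ii)] For any sequence with $N\le q$ and $N\tau(q)^{1-\epsilon}/q\to\infty$, there is a continuous $f$ supported in $[0,1]$ such that the laws of $g_f(p,q,N)/\sqrt N$, with $p$ uniform in $\ZZ_q^\times$, are not tight.
\end{enumerate}
\end{thm}

For the moduli of \cite{DA} the function $\tau(q)$ is bounded, so (i) contains the conjecture. Part (ii) shows that its literal extension to all moduli is false.

Theorems \ref{thm1} and \ref{thm2}(i) follow from a local statement, Theorem \ref{main} in Section \ref{secmain}. It says that the law $\nu_f$ appears already in almost every interval of $L$ consecutive numerators, provided that
\begin{equation}\label{condL}
N\to\infty,\qquad \frac Nq\to0,\qquad \frac Lq\min\{N^2,\varphi(q)\}\to\infty .
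\end{equation}
For instance, if $q$ is prime and $N\ge\sqrt q$, then $L$ may tend to infinity arbitrarily slowly. We do not give a rate of convergence, and we make no claim about an individual short interval.

As in \cite{DA}, the proof rests on the equidistribution of the points $p/q+\mathrm i y$, $y=N^{-2}$, on a metaplectic quotient. For $\SL(2,\ZZ)$, equidistribution of the full set of these points is now known for $y=cq^{-\alpha}$ with any fixed $0<\alpha<2$. This is due to Luethi \cite{Luethi} and to Einsiedler, Luethi and Shah \cite{ELS}, with spectral proofs by Jana \cite{Jana} and by Burrin, Shapira and Yu \cite{BSY}. The papers \cite{ELS,Jana} also allow a smooth weight in $p/q$. We need the metaplectic cover, the two ends of the range, and intervals as short as in \eqref{condL}. To our knowledge the resulting Theorem \ref{equi} is new for the modular surface as well.

Theorem \ref{equi} is proved in Section \ref{secrat}. When $N$ is at most slightly larger than $\sqrt q$ we use Weil's bounds. For larger $N$ we use expansion in $\SL(2,\ZZ_q)$, which is the subject of Section \ref{secexp}. The passage to Gauss sums occupies Sections \ref{secmain}--\ref{secRI}.

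\section{Preliminaries}

We write $\omega(q)$ for the number of prime factors of $q$ and put $\rho=\varphi(q)/q$. Recall that $\rho^{-1}\le\omega(q)+1$ and $\rho^{-1}\ll\log\log 3q$. For a Dirichlet character $\chi$ we put $\delta_\chi=1$ if $\chi$ is principal and $\delta_\chi=0$ otherwise.

The metaplectic group $\widetilde G$ consists of the pairs $(g,\phi)$, where $g=\sm abcd\in\SL(2,\RR)$ and $\phi$ is a holomorphic square root of $cz+d$ on the upper half-plane. The product is $(g,\phi)(g',\phi')=(gg',\phi(g'z)\phi'(z))$. Put
\[
\rn(x)=\big(\sm1x01,1\big),\qquad \ra(y)=\Big(\sm{y^{1/2}}00{y^{-1/2}},y^{-1/4}\Big),\qquad S=\big(\sm0{-1}10,\sqrt z\big).
\]
Let $\widetilde\Gamma$ be the preimage of $\Gamma=\SL(2,\ZZ)$. With the principal square root and the residue symbol of \cite{Shimura},
\[
\Delta=\Big\{\Big(\gamma,\big(\tfrac cd\big)\sqrt{cz+d}\Big):\gamma\in\Gamma_1(4)\Big\}
\]
is a subgroup of index $24$ in $\widetilde\Gamma$. Let $\mu$ be the invariant probability measure on $\scrM=\Delta\backslash\widetilde G$, and set
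\[
x(\xi)=\Delta\,\rn(\xi)\ra(N^{-2}),\qquad x_p=x(p/q).
\]
We use the following known facts.

\begin{enumerate}
\item[(P1)] For $f\in C_c^\infty(\RR)$ there is a continuous function $\Theta_f$ on $\scrM$ with $\Theta_f(x(\xi))=S_f(\xi,N)/\sqrt N$ for all $\xi$ and $N$. The measure $\nu_f$ is the image of $\mu$ under $\Theta_f$ \cite{Marklof}.

\item[(P2)] The flow $\rn(t)$ is mixing on $(\scrM,\mu)$ \cite{HM}. Expanding horocycle segments equidistribute: for $y\in\scrM$, a bounded interval $I$ and $\Phi\in C_c(\scrM)$, the mean of $\Phi(y\,\rn(\xi)\ra(M^{-2}))$ over $\xi\in I$ tends to $\mu(\Phi)$ as $M\to\infty$ \cite[\S2]{KM}.

\item[(P3)] For $c\in4\NN$ and $\varepsilon=\pm1$, the Weil--Sali\'e bounds give \cite[Lemma 2(i)]{DA}
\[
K_\varepsilon(m,n;c):=\sum_{\substack{a\in\ZZ_c^\times,\ a\equiv1\,(4)\\ (\frac ca)=\varepsilon}}e_c(ma+n\bar a)\ll\tau(c)\gcd(m,n,c)^{1/2}c^{1/2}.
\]

\item[(P4)] The Dedekind eta function defines a character $\upsilon$ of $\widetilde\Gamma$ by $\eta(\gamma z)=\upsilon(\gamma,\phi)\phi(z)\eta(z)$. It is $-1$ at $(I,-1)$, and it is $1$ on the elements of $\Delta$ above $\Gamma(24)$. For $c>0$, the value $\upsilon(\gamma,\sqrt{cz+d})$ is a root of unity depending only on $\gamma\bmod24$, multiplied by $(\frac dc)$ if $c$ is odd and by $(\frac cd)$ if $c$ is even \cite[Chapter 4]{Knopp}.
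\end{enumerate}

For the principal character, the next lemma goes back to Hausman and Shapiro \cite{HS}.

\begin{lem}\label{lemchar}
For every character $\chi$ modulo $q$ and every $L\in\NN$,
\[
\frac1q\sum_{m\in\ZZ_q}\bigg|\sum_{i=1}^L\chi(m+i)-\delta_\chi\rho L\bigg|^2\ll\rho L+\rho^2L^{3/2}.
\]
\end{lem}

\begin{proof}
Let $\chi^*$ be the primitive character inducing $\chi$, let $r$ be its conductor, and let $q_1$ be the product of the primes dividing $q$ but not $r$. Multiply the Fourier expansions of $\chi^*$ and of the indicator function of $\gcd(p,q_1)=1$. We find that $\chi(p)$ is a sum of the exponentials $e(bp/k)$ with $k=rd$, $d\mid q_1$ and $b\in\ZZ_k^\times$, with coefficients of modulus $\rho\sqrt r/\varphi(k)$. The constant term is $\delta_\chi\rho$. So the left side equals
\[
\rho^2r\sum_{k>1}\frac{W_k}{\varphi(k)^2},\qquad W_k=\sum_{b\in\ZZ_k^\times}\bigg|\sum_{i=1}^Le_k(bi)\bigg|^2\ll k^2.
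\]
The corresponding sum over all $b\in\ZZ_k$ is $kL+O(L^2)$, so M\"obius inversion gives $W_k=\varphi(k)L+O(\tau(k)L^2)$. The two bounds together yield $W_k\ll\varphi(k)L+\tau(k)k^{1/2}L^{3/2}$. Finally $r\sum_k\varphi(k)^{-1}=\rho^{-1}$ and $r\sum_k\tau(k)k^{1/2}\varphi(k)^{-2}\ll1$.
\end{proof}

Let $\sigma(j)$ be the proportion of $p\in\ZZ_q$ with $\gcd(p(p+j),q)=1$. The principal case gives $\sum_{|j|<L}(L-|j|)\sigma(j)\ll\rho L+\rho^2L^2$, and hence
\begin{equation}\label{sigma}
\sum_{|j|\le J}\sigma(j)\ll\rho+\rho^2J\qquad(J\ge0).
\end{equation}

\section{Rational points in short pieces of metaplectic horocycles}\label{secrat}

\begin{thm}\label{equi}
Let $(q,N,L)$, with $L\in\NN$, run through a sequence satisfying \eqref{condL}, and let $\chi$ be any real character modulo $q$. Then, for every bounded continuous $\Phi:\scrM\to\RR$,
\begin{equation}\label{EL}
\scrE(L):=\frac1q\sum_{m\in\ZZ_q}\bigg|\frac1{\rho L}\sum_{m<p\le m+L}\chi(p)\Phi(x_p)-\delta_\chi\,\mu(\Phi)\bigg|\to0 .
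\end{equation}
\end{thm}

Throughout this section $s=N^2/q$ and $\beta=10^{-6}$. Note that $x_{p+j}=x_p\rn(js)$. The condition on $L$ thus says that a typical interval contains many reduced residues and corresponds to a long piece of horocycle.

We begin with the auxiliary results. Write $\ru(x)=\sm1x01$ and $\rv(x)=\sm10x1$. The following proposition is proved in Section \ref{secexp}.

\begin{prop}\label{UP}
For every $0<\theta\le\frac12$ there is $\delta>0$ such that the following holds for all large $q$. Let $\pi$ be a finite-dimensional unitary representation of $\SL(2,\ZZ_q)$. Let $\Pi(g)$ be the spectral projection of $\pi(g)$ onto the eigenvalues $e(\alpha)$ with $0<|\alpha|\le q^{-\theta}$. Then
\[
\|\Pi(\ru(d))\,\Pi(\rv(d'))\|\le q^{-\delta}\qquad\text{for all integers }1\le d,d'\le q^\delta .
\]
\end{prop}

In the next two lemmas $\Psi$ is smooth and supported in a fixed compact set $\scrK\subset\scrM$, and $\|\Psi\|$ is its $C^4$ norm with respect to left-invariant vector fields. We put $c_n=\int_0^1\Psi(x(\xi))e(-n\xi)\,d\xi$.

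\begin{lem}\label{lemfour}
We have $c_0=\mu(\Psi)+O(\|\Psi\|N^{-1/3})$, and
\[
c_n\ll\|\Psi\|\,N^{-1/3}\,(1+|n|/N^2)^{-3/2}\qquad(n\ne0).
\]
\end{lem}

\begin{proof}
On the open set $c>0$ of $\widetilde G$ we use coordinates $(a,c,t,\varepsilon)$, where $t=d/c$ and $\phi=\varepsilon\sqrt{cz+d}$. The Haar measure $da\,dc\,dt$ gives $\scrM$ the volume $24\zeta(2)=4\pi^2$. Every point of $\scrM$ has a lift with $c>0$. By a partition of unity we may therefore write $\Psi(\Delta g)=\sum_{\gamma\in\Delta}W(\gamma g)$, where $W$ is supported in a fixed compact subset of $\{c>0\}$ and has $C^4$ norm $O(\|\Psi\|)$.

For $\gamma\in\Delta$ with entries $a,b,c,d$ and $c>0$, the element $\gamma\,\rn(\xi)\ra(N^{-2})$ has coordinates $\big(\frac aN,\frac cN,N^2(\xi+\frac dc),(\frac ca)\big)$. Unfold the integral defining $c_n$, and apply Poisson summation to $a$ in each class modulo $c$. This gives
\[
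c_n=\frac1N\sum_{c\in4\NN}\frac1c\sum_{\varepsilon=\pm1}\sum_{m\in\ZZ}\widehat W\Big(\frac{mN}c,\frac cN,\frac n{N^2},\varepsilon\Big)K_\varepsilon(m,n;c),
\]
where $\widehat W$ is the Fourier transform in $a$ and $t$. Only $c\asymp N$ contribute, and then $\widehat W\ll\|\Psi\|(1+|m|)^{-2}(1+|n|/N^2)^{-2}$. We have $\sum_{c\le X}\gcd(k,c)\le X\tau(k)$ for $k\in\NN$. So by (P3) the terms with $(m,n)\ne(0,0)$ contribute
\[
\ll_\epsilon\|\Psi\|\,N^{-1/2+\epsilon}(1+|n|)^\epsilon(1+|n|/N^2)^{-2},
\]
which is acceptable.

If $c$ is not a square, then $K_\varepsilon(0,0;c)=\varphi(c)/4$. The squares contribute $O(\|\Psi\|N^{-1/2})$. Since $\sum_{c\le X,\,4\mid c}\varphi(c)/c=X/\pi^2+O(\log 2X)$, partial summation shows that the remaining term equals
\[
\frac1{4\pi^2}\sum_\varepsilon\int W\,da\,dc\,dt+O(\|\Psi\|N^{-1/2})=\mu(\Psi)+O(\|\Psi\|N^{-1/2}).\qedhere
\]
\end{proof}

Part (ii) of the next lemma plays high moments against the slow divergence of horocycles. The idea is that of Sarnak's deduction of M\"obius disjointness from Chowla's conjecture \cite{Sarnak}.

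\begin{lem}\label{lemsmall}
Let $s\le q^\beta$, let $\chi$ be a real character modulo $q$ of conductor $r$, and put $\lambda(p)=\chi(p)\chi(p+j)$.
\begin{enumerate}
\item[(i)] If $r\le q^{1/20}$, then $\frac1q\sum_{p\in\ZZ_q}\lambda(p)\big(\Psi(x_p)-c_0\big)\ll\|\Psi\|\,q^{-1/10}$ for all $j\in\ZZ$.
\item[(ii)] If $r>q^{1/20}$ and $0<|j|\le\log q$, then $\frac1q\sum_{p\in\ZZ_q}\lambda(p)\Psi(x_p)\ll\|\Psi\|\,q^{-25\beta}$. This bound also holds for $\Psi=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply M\"obius inversion to the primes dividing $q$ but not $r$. This writes $\lambda$ as a signed sum of at most $r\tau(q)^2$ indicator functions of classes $b\bmod k$ with $k\mid q$. For each class, Lemma \ref{lemfour} gives
\[
\frac1q\sum_{p\equiv b\,(k)}\big(\Psi(x_p)-c_0\big)=\frac1k\sum_{t\ne0}c_{tq/k}\,e_k(tb)\ll\|\Psi\|\frac{N^{5/3}}q\le\|\Psi\|\,q^{-1/6+\beta}.
\]
Summing over the classes proves (i).

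(ii) Let $q$ be large and $K=\lfloor q^{100\beta}\rfloor$. The odd part $r_0$ of $r$ is squarefree and at least $r/8$. Moreover $\chi$ is the product of $(\frac\cdot{r_0})$ and a character to a modulus coprime to $r_0$. If $|z_i|\le1$, the Chinese remainder theorem therefore gives
\[
\frac1q\sum_{p\in\ZZ_q}\bigg|\sum_{i=1}^Kz_i\lambda(p+i)\bigg|^{64}\le\sum_{i_1,\dots,i_{64}\le K}\bigg|\frac1{r_0}\sum_{p\in\ZZ_{r_0}}\bigg(\frac{\prod_l(p+i_l)(p+i_l+j)}{r_0}\bigg)\bigg| .
\]
For all but $O(K^{32})$ tuples, some $i_l$ differs from all $i_{l'}$ and $i_{l'}+j$ with $l'\ne l$. Then $-i_l$ is a simple root of the polynomial modulo every prime that does not divide a certain positive integer $D\le(2K)^{127}$. By Weil's bound for character sums, such a term is at most $128^{\omega(r_0)}(D/r_0)^{1/2}$. These terms total $O(K^{128}q^{-1/40+o(1)})=O(1)$. Hence the moment is $O(K^{32})$.

Assume $\|\Psi\|\le1$. The vector $(\Psi(x\,\rn(is)))_{i\le K}$ vanishes unless $x'=x\,\rn(i_0s)\in\scrK$ for some $i_0\le K$. Since $|i-i_0|s\le K^2$, its entries are Lipschitz in $x'$ with constant $O(K^4)$. Taking a $K^{-5}$-net in $\scrK$, we obtain $O(K^{16})$ vectors $z$ such that each of the above vectors agrees with one of them up to $O(1/K)$ in every entry. We add $(1,\dots,1)$ to this list. Averaging over the shifts $p\mapsto p+i$ and using H\"older's inequality, we get
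\begin{align*}
\bigg|\frac1q\sum_p\lambda(p)\Psi(x_p)\bigg|&\le\frac1{qK}\sum_p\max_z\bigg|\sum_{i=1}^Kz_i\lambda(p+i)\bigg|+O\Big(\frac1K\Big)\\
&\ll K^{-1}(K^{16}K^{32})^{1/64}=K^{-1/4}.\qedhere
\end{align*}
\end{proof}

For large $s$ we pass from $p$ to $\bar p$, as in \cite[Lemma 1]{DA}. Call $h:\ZZ\to\CC$ \emph{slow} if it has period $q$ and
\[
h(d)=\sum_{0<|n|\le q^{1-\beta/2}}b_n(d)\,e\Big(\frac{nd}{24q}\Big)
\]
with functions $b_n$ of period $24$.

\begin{lem}\label{lemflip}
Let $s>q^\beta$ and $N/q\to0$. Let $\Phi\in C_c^\infty(\scrM)$ satisfy $\Phi(x(I,-1))=(-1)^l\Phi(x)$ with $l\in\{0,1\}$. Let $\kappa$ be the Jacobi symbol modulo the odd part of $q$. Then there is a slow function $h=O(1)$ such that, uniformly for $p\in\ZZ_q^\times$,
\[
\Phi(x_p)-\mu(\Phi)=\kappa(p)^lh(\bar p)+o(1).
\]
\end{lem}

\begin{proof}
For $d>0$ coprime to $q$, choose $\gamma=\sm p*qd\in\Gamma$ and put
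\[
y_d=\Delta\big(\gamma,\kappa(d)\sqrt{qz+d}\big)\in\Delta\backslash\widetilde\Gamma .
\]
This does not depend on the top row, because $\rn(1)\in\Delta$. Also $y_{d+q}=y_d\rn(1)$.

If $d\equiv d'\bmod24$, we can choose the top rows so that the two matrices agree modulo $24$. By (P4) and quadratic reciprocity, the two elements of $\widetilde\Gamma$ then have the same value of $\upsilon$. So their quotient lies in $\Delta$, and $y_d=y_{d'}$. Thus $y_d$ extends with period $24$ to all $d$ with $\gcd(d,q,24)=1$.

Let $M=q/N$. Multiplying out shows that, for $pd\equiv1\bmod q$,
\[
x_p=y_d\,\rn(-d/q)\,\ra(M^{-2})\,S^{-1}\,(I,\kappa(p)).
\]
Hence $\Phi(x_p)=\kappa(p)^lF_d(d/q)$, where $F_d(\xi)=\Phi(y_d\,\rn(-\xi)\ra(M^{-2})S^{-1})$. We have $F_{d+24}=F_d$ and $F_{d+q}(\xi+1)=F_d(\xi)$, so $F_d$ has period $24$. Since $\Delta\backslash\widetilde\Gamma$ is finite, (P2) shows that the mean of $F_d$ is $\mu(\Phi)+o(1)$, uniformly in $d$. Note that $\mu(\Phi)=0$ if $l=1$.

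Finally $F_d^{(i)}\ll_iM^{2i}\le q^{(1-\beta)i}$ for all $i$, so the Fourier modes of $F_d$ with $|n|>q^{1-\beta/2}$ contribute $o(1)$. We let $b_n(d)$ be the $n$-th Fourier coefficient of $F_d$ if $\gcd(d,q,24)=1$, and $0$ otherwise. The relation $F_{d+q}(\xi+1)=F_d(\xi)$ shows that the resulting $h$ has period $q$.
\end{proof}

\begin{lem}\label{lemlarge}
There is an absolute $\delta_0>0$ such that, for every slow $h$ with $|h|\le1$, every real character $\chi$ modulo $q$ and $0<|j|\le\log q$,
\[
\Sigma:=\sum_{p,\,p+j\in\ZZ_q^\times}\chi(p)\chi(p+j)\,h(p^{-1})\,\overline{h((p+j)^{-1})}\ll q^{1-\delta_0}.
\]
\end{lem}

\begin{proof}
Let $\pi$ be the permutation representation of $\Gamma$ on $\ell^2(\ZZ_q^2)$. For squarefree $k\mid q$, put $\psi_k(w,t)=\chi(w)h(t\bar w)$ if $w$ is a unit and $k\mid t$, and $\psi_k(w,t)=0$ otherwise. M\"obius inversion and the substitution $w=pt$ give
\[
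\varphi(q)\Sigma=\sum_k(-1)^{\omega(k)}\langle\psi_k,\pi(\ru(-j))\psi_k\rangle,\qquad\|\psi_k\|^2\le\frac{\varphi(q)q}k .
\]
Take $\delta\le\beta/4$ as in Proposition \ref{UP} for $\theta=\beta/8$. We bound the terms with $k>q^{\delta/2}$ trivially.

Let $k\le q^{\delta/2}$. The matrix $\rv(24k)$ shifts $t\bar w$ by $24k$. Since $h$ is slow, $\psi_k$ is a sum of eigenvectors of $\pi(\rv(24k))$ with eigenvalues $e(nk/q)$, where $0<|nk/q|\le q^{-\beta/4}$. The same is true of $\pi(\ru(-j))\psi_k$ with respect to
\[
\ru(-j)\rv(24k)\ru(j)=g_0\,\ru(-24j^2k)\,g_0^{-1},\qquad g_0=\rv(-1/j).
\]
Now $\gamma\mapsto\pi(g_0\gamma g_0^{-1})$ is a representation of $\Gamma\cap g_0^{-1}\Gamma g_0$ which is trivial on $\Gamma(j^2q)$. It embeds in the representation induced from it to $\Gamma$, and the latter factors through $\SL(2,\ZZ_{j^2q})$. There our two vectors lie in the ranges of $\Pi(\rv(24k))$ and $\Pi(\ru(24j^2k))$. By Proposition \ref{UP} their inner product is at most $q^{-\delta}\|\psi_k\|^2$ in modulus. Hence $|\Sigma|\le\tau(q)q^{1-\delta/2}$ for large $q$.
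\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
First let $\Phi\in C_c^\infty(\scrM)$. We may assume that $\Phi$ is even or odd under $(I,-1)$. Passing to subsequences, we may also assume that one of the three cases below holds throughout. Fix a large $T$. Put $L_0=\lceil T\max\{s^{-1},\rho^{-1}\}\rceil$ in Case i, and $L_0=\lceil T/\rho\rceil$ in the other cases. Then $L_0/L\to0$.

Cutting intervals into pieces of length $L_0$ gives $\scrE(L)\le\scrE(L_0)+O(L_0/L)$. Let $\Phi_0=\Phi-\mu(\Phi)$. Lemma \ref{lemchar} and the Cauchy--Schwarz inequality give
\begin{equation}\label{V}
\scrE(L_0)\ll T^{-1/4}+V^{1/2},\qquad V=\frac1{\rho^2L_0}\sum_{|j|<L_0}|C(j)|,
\end{equation}
where $C(j)=\frac1q\sum_p\chi(p)\chi(p+j)\Phi_0(x_p)\Phi_0(x_{p+j})$. We show that $\limsup\scrE(L_0)$ tends to $0$ as $T\to\infty$.

On expanding $\Phi_0$, the sum $C(j)$ becomes a combination of the sums in Lemma \ref{lemsmall}, with shift $\pm j$. The functions that occur are $1$, $\Phi$ and $\Psi_j=\Phi\cdot\Phi(\,\cdot\,\rn(js))$. Here $\|\Psi_j\|\ll(1+|j|s)^8$. Let $r$ be the conductor of $\chi$.

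{\bf Case i:} $s\le q^\beta$ and $r\le q^{1/20}$. If $s>\rho$, then $N\ge q^{1/3}$ for large $q$. Therefore
\[
L_0s\ll_T\max\{1,s/\rho\}\ll\min\{q^{2\beta},N^{6\beta}\}.
\]
Lemmas \ref{lemfour} and \ref{lemsmall}(i) now give, uniformly for $|j|<L_0$,
\[
|C(j)|\le\sigma(j)\big(|\Lambda(js)|+o(1)\big)+O_T(q^{-1/20}),\qquad\Lambda(t)=\mu\big(\Phi_0\cdot\Phi_0(\,\cdot\,\rn(t))\big).
\]
We split the sum at $|j|s=\sqrt T$ and use \eqref{sigma}. This yields
\[
V\ll T^{-1/2}+\sup_{|t|\ge\sqrt T}|\Lambda(t)|+o(1),
\]
and the supremum tends to $0$ by mixing.

{\bf Case ii:} $s\le q^\beta$ and $r>q^{1/20}$. Now $L_0\le\log q$ for large $q$. We have $C(0)\ll\rho$, and Lemma \ref{lemsmall}(ii) gives $C(j)\ll q^{-\beta}$ for $0<|j|<L_0$. So $V\ll T^{-1}+o(1)$.

{\bf Case iii:} $s>q^\beta$. By Lemma \ref{lemflip} we may replace $\Phi_0(x_p)$ by $\kappa(p)^lh(\bar p)$ before forming \eqref{V}, at a cost $o(1)$ in $\scrE(L_0)$. Then $C(0)\ll\rho$. Lemma \ref{lemlarge}, applied to $\chi\kappa^l$, gives $C(j)\ll q^{-\delta_0}$ for $0<|j|<L_0$. Again $V\ll T^{-1}+o(1)$.

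Now let $\Phi$ be bounded and continuous. Given $\epsilon>0$, choose $\Phi_1\in C_c^\infty(\scrM)$ with $0\le\Phi_1\le1$ and $\mu(\Phi_1)>1-\epsilon$. Up to an element of $C_c^\infty(\scrM)$, the function $\Phi$ is $O(\epsilon+1-\Phi_1)$. The case already proved, with $\chi$ principal, shows that the mean of $\Phi_1(x_p)$ over $\ZZ_q^\times$ tends to $\mu(\Phi_1)$. So the remainder contributes $O(\epsilon)+o(1)$ to $\scrE(L)$.
\end{proof}

\section{Proof of Proposition \ref{UP}}\label{secexp}

For prime moduli, bounds of this type were used by Shkredov \cite{Shkredov} to estimate bilinear forms with Kloosterman sums. Pascadi \cite{Pascadi} treats composite moduli in restricted ranges. Zhang's recent preprint \cite{Zhang} states a general flattening theorem for all $q$, from which Proposition \ref{UP} can be deduced, and we claim no novelty for the proposition itself.

Since our generators come from intervals, there is a short direct proof that needs no sum-product theorem. It follows the scheme of Bourgain and Gamburd \cite{BG}. The arguments with traces and centralizers are adapted from Helfgott \cite{Helfgott} and from Larsen and Pink \cite{LP}.

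\begin{lem}\label{growth}
For every $\theta>0$ there is $C$ with the following property. Let $q\ge3$, $q^\theta\le J\le q$ and $K\ge\tau(q)\log q$. Let $H\subset\SL(2,\ZZ_q)$ be symmetric, contain $I$, and satisfy $|H^m|\le K^m|H|$ for all $m$. Suppose that $H\supset\ru(A)\cup\rv(B)$, where $A,B$ are sets of at least $J/K$ integers in $[1,J]$. Then $|H|\ge K^{-C}q^3$.
\end{lem}

\begin{proof}
Write $X\lesssim Y$ for $X\le K^{O_\theta(1)}Y$, and call $x$ an \emph{almost unit} if $\gcd(x,q)\lesssim1$. We may assume that $J$ exceeds a large power of $K$, since otherwise there is nothing to prove. Taking differences, we find $1\le x_0,y_0\le2K$ with $\ru(x_0),\rv(y_0)\in H^2$. We need two observations.

(a) If $a$ and $x$ are almost units, then $ay^2=ax^2$ has $\lesssim1$ solutions $y\in\ZZ_q$. Indeed, for some factorization $q/\gcd(a,q)=k_1k_2$ we have $y\equiv x\bmod k_1$ and $y\equiv-x\bmod k_2$, and then $\gcd(k_1,k_2)\mid2x$.

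(b) Let $P$ be an integer polynomial of bounded degree $D$ in boundedly many variables, whose content $c$ is an almost unit. If each variable is drawn from $A$ or from $B$, then $P$ is an almost unit for at least half of the choices.

To see this, substitute an integer $x$ for one variable. If $k\mid q$ divides the new content for $D+1$ values of $x$, then $k$ divides $c$ times their Vandermonde determinant. So this happens for $O(1+J(\gcd(c,q)/k)^{1/D^2})$ values $x\in[1,J]$. We sum over the divisors $k$ exceeding a suitable power of $K$. It follows that the new content is an almost unit for all but an arbitrarily small fixed proportion of the $x$ in $A$ or $B$. Now iterate.

{\bf Step 1.} \emph{If an off-diagonal entry of $g\in\SL(2,\ZZ_q)$ is an almost unit and $m=O_\theta(1)$, then the set $Z$ of elements of $H^m$ commuting with $g$ has size $\lesssim|H|^{1/3}$.}

For a matrix $w$ put $\vec w=(w_{11}-w_{22},w_{12},w_{21})$. Two matrices $w,w'$ commute exactly when $\vec w\times\vec w'=0$. The expression $\langle w,w'\rangle=2\tr(ww')-\tr w\tr w'$ is invariant under conjugation, and it is a bilinear form in $\vec w,\vec w'$ of determinant $-4$. For $k_1,k_2\in\ru(A)\rv(B)\ru(A)$ and $t\in Z$, put
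\[
g'=k_1^{-1}gk_1,\qquad g_t=tk_2\,g\,(tk_2)^{-1},\qquad D(t)=\det(\vec g,\vec g',\vec g_t).
\]
Lift $g$ and $t$ to $\Gamma$, and view $D(t)$ as a polynomial in the six parameters of $k_1,k_2$. Divide $\vec g$ by the gcd of its entries, which is an almost unit. The resulting polynomial is nonzero over every algebraically closed field of characteristic $\ne2$. This is because conjugation acts irreducibly on the vectors $\vec w$, and the products $\ru\rv\ru$ are Zariski dense. So no odd prime divides its content. The power of $2$ in the content is bounded, because the primitive vector and $t$ range over $2$-adically compact sets. By (b) we can therefore fix $k_1,k_2$ so that $D(t)$ is an almost unit on a subset $Z'\subset Z$ with $|Z'|\ge|Z|/2$.

It suffices to show that the map
\[
Z\times Z'\times Z\to H^{3m+6},\qquad(t_1,t,t_2)\mapsto k=t_1k_1tk_2t_2,
\]
has fibres of size $\lesssim1$. We have
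\[
\langle g_t,g_t\rangle=\langle g,g\rangle,\quad\langle g_t,g\rangle=\langle k_2gk_2^{-1},g\rangle,\quad\langle g_t,g'\rangle=\langle kgk^{-1},g\rangle .
\]
So $k$ determines the Gram determinant $-4D(t)^2$, and by (a) there are $\lesssim1$ possibilities for $D=D(t)$. If $t,t^*$ give the same $k$ and $D$, then $\vec g_t-\vec g_{t^*}$ is orthogonal to $\vec g$, $\vec g'$ and $\vec g_t+\vec g_{t^*}$. Hence it is annihilated by $8D$. As the trace of $g_t$ is known, this leaves $\lesssim1$ possibilities for $g_t$.

If $w\in\SL(2,\ZZ_q)$ commutes with two of $g,g',g_t$, then $D\vec w=0$ by Cramer's rule. So $w$ is scalar modulo $q/\gcd(D,q)$, and by (a) there are $\lesssim1$ such $w$. Applied to the pair $g,g_t$, this leaves $\lesssim1$ choices for $t$. Since $kgk^{-1}=t_1k_1g_t(t_1k_1)^{-1}$, the pair $g',g_t$ leaves $\lesssim1$ choices for $t_1$. Then $t_2$ is determined.

{\bf Step 2.} \emph{The set $\scrC$ of almost units that are lower left entries of elements of $H^5$ has size $\lesssim|H|^{1/3}$.} Here the exponent in the definition of an almost unit is fixed large enough for the uses of (b) below.

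If $k\in H^5$ has lower left entry $c\in\scrC$, then $\ru(x_0)k\ru(x_0)k^{-1}\in H^{14}$ has trace $2-x_0^2c^2$ and lower left entry $-x_0c^2$. By (a) we obtain $\gtrsim|\scrC|$ such elements with distinct traces. Their sets of conjugates by elements of $H$ are disjoint subsets of $H^{16}$. So one of them has $\lesssim|H|/|\scrC|$ such conjugates, and it therefore commutes with $\gtrsim|\scrC|$ elements of $H^2$. Now apply Step 1.

{\bf Step 3.} \emph{The sets $B_m=\{y\in\ZZ_q:\rv(y)\in H^m\}$ satisfy $|B_m|\lesssim|H|^{1/3}\lesssim|B_2|$ for $m=O_\theta(1)$.}

The first bound is Step 1 with $g=\rv(y_0)$. Let $k\in H$ have bottom row $(c,d)$. The lower left entries of $k\rv(y)$ and $k\rv(y+y_0)$ are $c+yd$ and $c+(y+y_0)d$. By (b) there is $y\in B$ such that both lie in $\scrC$ for at least half of all $k\in H$. These $k$ have $\lesssim|\scrC|^2\lesssim|H|^{2/3}$ distinct bottom rows. So some row occurs $\gtrsim|H|^{1/3}$ times, and $H^2$ contains $\gtrsim|H|^{1/3}$ matrices $\ru(x)$. The hypotheses are invariant under transposition, so the second bound follows.

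{\bf Step 4.} \emph{Conclusion.} Put $E=B_2$, and $r_b=1+x_0b$ for $b\in B$. For $y\in E$, the lower left entry of $\rv(b)\ru(x_0)\rv(y)\in H^5$ is $b+r_by$. For each $y$, by (b), both $r_b$ and $b+r_by$ are almost units for at least half of all $b$. Thus the set $(b+r_bE)\cap\scrC$ has size $\gtrsim|E|\gtrsim|\scrC|$ for $\gtrsim J$ values of $b$. By Cauchy--Schwarz there are $\gtrsim J^2$ pairs $(b,b')$ for which
\[
U=(b+r_bE)\cap(b'+r_{b'}E)
\]
has size $\gtrsim|E|$. Only $O(XY\log 2X)$ pairs of positive integers $r,r'\le X$ satisfy $r/\gcd(r,r')\le Y$. We can therefore choose the pair so that $r=r_b$ and $r'=r_{b'}$ satisfy $r/\gcd(r,r')\gtrsim J$.

Let $E'=E-E$, which contains $B$. Then $|rE'+U|\le|B_6|\lesssim|U|$. By Ruzsa's covering lemma, $rE'$ is covered by $\lesssim1$ translates of $U-U\subset r'E'$. Let $n=\lceil1/\theta\rceil$. It follows that the sumset $\sum_{i=0}^nr^ir'^{\,n-i}E'$ is covered by $\lesssim1$ translates of $r'^{\,n}B_{4n+4}$. So it has size $\lesssim|H|^{1/3}$.

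On the other hand, consider the integers $\sum_ir^ir'^{\,n-i}b_i$ with $b_i\in B$. Such an integer determines $b_0$ modulo $r/\gcd(r,r')$, and hence up to $\lesssim1$ choices. It then determines $b_1$ in the same way, and so on. We obtain $\gtrsim J^{n+1}$ distinct integers of size $\lesssim J^{n+1}$. Since $J^{n+1}\ge q$, they occupy $\gtrsim q$ classes modulo $q$. Hence $q\lesssim|H|^{1/3}$.
\end{proof}

We also use the weighted Balog--Szemer\'edi--Gowers lemma \cite[Lemma 1.4.1]{Tao}, in the following form with an absolute constant $C_1$. Let $\nu$ be a symmetric probability measure on a finite group, let $K\ge2$, and suppose $\|\nu*\nu\|_2>\|\nu\|_2/K$. Then there are a symmetric set $H\ni I$ and an element $g$ with
\begin{equation}\label{BSG}
|H^m|\le K^{C_1m}|H|\ \ (m\ge1),\qquad|H|\le K^{C_1}\|\nu\|_2^{-2},\qquad\nu(gH)\ge K^{-C_1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{UP}]
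We may assume that $\pi$ is irreducible and that $\Pi(\ru(d))\ne0$. Then $\pi(\ru(d))$ has an eigenvalue $\zeta$ whose order divides $q$ and is at least $q^\theta$. Conjugation by diagonal matrices shows that every $\zeta^{a^2}$ with $a\in\ZZ_q^\times$ is an eigenvalue. Hence $\dim\pi\ge q^{\theta/2}$ for large $q$.

Let $J=\lfloor q^\theta/10\rfloor$. Let $\lambda_1,\lambda_2$ be the laws of $\ru(dx)$ and $\rv(d'x)$ for $x$ uniform in $\{1,\dots,J\}$. On the ranges of the respective projections, $\pi(\lambda_1)$ and $\pi(\lambda_2)$ have inverses of norm at most $2$. So it suffices to bound the norm of $Q=\pi(\lambda_1)\pi(\lambda_2)$.

Let $\nu_0=\lambda_1*\lambda_2*\check\lambda_2*\check\lambda_1$, where $\check\lambda(g)=\lambda(g^{-1})$, and let $\nu_{i+1}=\nu_i*\nu_i$. Put $K=q^{\delta_1}$ with $\delta_1>0$ small, and assume $d,d'\le K$. Since $q^{-3/2}\le\|\nu_i\|_2\le1$, there is $i\le2/\delta_1$ with $\|\nu_{i+1}\|_2>\|\nu_i\|_2/K$. Take $H$ as in \eqref{BSG} for $\nu=\nu_i$.

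The convolution $\nu_i$ ends with $\check\lambda_2*\check\lambda_1$. So some left translate of $H$ contains $\rv(-d'y)\ru(-dx)$ for at least $K^{-C_1}J^2$ pairs $(x,y)$. Comparing pairs with a popular value of $y$ gives elements $\ru(d(x-x'))\in H^2$. Comparing pairs with a popular value $x_1$ of $x$ gives elements $\ru(dx_1)\rv(d'(y-y'))\ru(-dx_1)\in H^2$. Thus Lemma \ref{growth} applies to $\ru(-dx_1)H^2\ru(dx_1)$, with parameters $\theta/2$, $KJ$ and $K^{2C_1+2}$. Together with \eqref{BSG} it gives
\[
\|\nu_i\|_2^2\le K^{C_2}q^{-3},
\]
where $C_2$ depends only on $\theta$. Fix $\delta_1\le\theta/(4C_2)$. By Plancherel's formula,
\[
\|Q\|^{2^{i+2}}=\|\pi(\nu_i)\|^2\le\frac{q^3\|\nu_i\|_2^2}{\dim\pi}\le q^{-\theta/4}.
\]
As $i$ is bounded in terms of $\theta$, the proposition follows.
\end{proof}

\section{Main theorem}\label{secmain}

We now state the general form of Theorems \ref{thm1} and \ref{thm2}(i).

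\begin{thm}\label{main}
Let $(q,N,L)$ run through a sequence satisfying \eqref{condL}, and let $\chi$ be any real character modulo $q$. Let $f$ be compactly supported. Assume either that $f$ has bounded variation, or that $f$ is Riemann integrable and $N\tau(q)^{1+\epsilon}/q\to0$ for some fixed $0<\epsilon<1$. Then, for every bounded continuous $F:\CC\to\RR$,
\begin{equation}\label{local}
\frac1q\sum_{m\in\ZZ_q}\bigg|\frac1{\rho L}\sum_{m<p\le m+L}\chi(p)F\bigg(\frac{g_f(p,q,N)}{\sqrt N}\bigg)-\delta_\chi\,\nu_f(F)\bigg|\to0 .
\end{equation}
\end{thm}

\begin{proof}[Deduction of Theorems \ref{thm1} and \ref{thm2}(i)]
Under \eqref{cond} we can choose $L$ satisfying \eqref{condL} with $RL=o(q)$. Put $\psi(p)=\chi(p)F(g_f(p,q,N)/\sqrt N)-\delta_\chi\rho\,\nu_f(F)$. Then
\[
\sum_{p\in\ZZ_q\cap q\scrD}\psi(p)=\frac1L\sum_{m\in\ZZ_q}\ \sum_{m<p\le m+L}1_\scrD(p/q)\psi(p).
\]
On all but $O(RL)=o(q)$ of the intervals, $1_\scrD(p/q)$ is constant. These intervals contribute $o(\varphi(q))$ by \eqref{local}. The remaining ones contribute $o(\varphi(q))$ by Cauchy--Schwarz and Lemma \ref{lemchar} for the principal character. Hence
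\begin{equation}\label{twisted}
\frac1{\varphi(q)}\sum_{p\in\ZZ_q^\times\cap q\scrD}\chi(p)F\bigg(\frac{g_f(p,q,N)}{\sqrt N}\bigg)=\delta_\chi\,|\scrD|\,\nu_f(F)+o(1).
\end{equation}
For principal $\chi$ and $F=1$ this says that $|\ZZ_q^\times\cap q\scrD|=(|\scrD|+o(1))\varphi(q)$. A fixed set with boundary of measure zero lies between two finite unions of arcs of nearly equal measure, so \eqref{twisted} holds for it as well. Taking quotients gives \eqref{law}.
\end{proof}

\begin{remark}
The complete Gauss sum $\sum_{h\in\ZZ_q}e_q(ph^2)$ depends on $p$ only through at most two real characters modulo $q$. By \eqref{twisted} it is asymptotically independent of the short sum. So the joint limit law \cite[Theorem 4]{DA} also extends to the whole range.
\end{remark}

\begin{remark}\label{sharp}
To see that \eqref{cond} is best possible, take $f\in C_c^\infty(\RR)$ with $\int f\ne0$. Then $\Theta_f(x(0))\sim\sqrt N\int f$, so $\nu_f$ has unbounded support. But $g_f/\sqrt N$ is bounded when $N$ is bounded. By Poisson summation it is also bounded when $N\asymp q$.

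Now assume the first two conditions, and let $R\gg\min\{N^2,\varphi(q)\}$. Fix $A$ with $\nu_f(|z|\ge A)<1$. By Theorem \ref{equi}, a positive proportion of the $x_p$, $p\in\ZZ_q^\times$, lie in a fixed compact subset of the open set $\{|\Theta_f|>A\}$. The corresponding fractions $p/q$ are covered by $O(\min\{N^2,\varphi(q)\})$ arcs of length $\asymp N^{-2}$ on which $|\Theta_f(x(\xi))|>A$. Let $\scrD$ be the union of the $R$ most populated of these arcs. Then $|\ZZ_q^\times\cap q\scrD|\gg\varphi(q)$, and \eqref{law} fails.
\end{remark}

\section{Proof of Theorem \ref{main} for weights of bounded variation}\label{secBV}

For $f\in C_c^\infty(\RR)$, Theorem \ref{main} is Theorem \ref{equi} with $\Phi=F\circ\Theta_f$. For other weights we approximate. Let $\|\cdot\|_*$ be the $L^2$ norm for the uniform probability measure on $\ZZ_q^\times$. It suffices to find, for each $\delta>0$, a weight $\widetilde f\in C_c^\infty(\RR)$ with
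\begin{equation}\label{approx}
\|f-\widetilde f\|_2\le\delta,\qquad\limsup N^{-1/2}\|g_{f-\widetilde f}(\,\cdot\,,q,N)\|_*\le\delta .
\end{equation}
Indeed, Parseval's identity gives $\int_\TT|S_w(\xi,N)|^2d\xi\le2\sum_hw(h/N)^2$. With $w=f-\widetilde f$, this shows that $\nu_f(F)-\nu_{\widetilde f}(F)\ll\delta$ for bounded Lipschitz $F$. For such $F$, replacing $f$ by $\widetilde f$ therefore changes \eqref{local} by $O(\delta)+o(1)$. Bounded continuous $F$ are then handled by the cut-off argument at the end of the proof of Theorem \ref{equi}.

The count in the next lemma is close to the one used by David and Shapira \cite{DS} to exclude escape of mass.

\begin{lem}\label{lembump}
Let $1\le K\le q$. Let $w:\RR\to\RR$ be smooth and supported in an interval of length $K$, with $w^{(i)}\ll K^{-i}$ for $i\le2$. Then $\|\sum_hw(h)e_q(ph^2)\|_*\ll\sqrt K$.
\end{lem}

\begin{proof}
Weyl differencing and Poisson summation give
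\[
\Big|\sum_hw(h)e_q(ph^2)\Big|^2\ll K\sum_{\substack{u,v\in\ZZ\\ v\equiv pu\,(q)}}\Big(1+\frac{|u|}K\Big)^{-2}\Big(1+\frac{|v|K}q\Big)^{-2}.
\]
We show that the double sum has mean $O(1)$. Its mean is unchanged by $K\mapsto q/K$, so we may assume $K\le\sqrt q$.

Fix $u$, and put $k=\gcd(u,q)$ and $m=q/k$. Then $pu/k$ is uniformly distributed in $\ZZ_m^\times$. By M\"obius inversion, the sum over $v$ has mean
\[
\frac1{\varphi(m)}\sum_{\gcd(v,m)=1}\Big(1+\frac{|v|K}m\Big)^{-2}\ll\frac1K+\frac{\tau(m)}{\varphi(m)}\ll\frac1K+\Big(\frac kq\Big)^{3/4}.
\]
Now sum over $u$. The term $1/K$ and the value $u=0$ contribute $O(1)$. The rest is $\ll q^{-3/4}\sum_{k\mid q}k^{3/4}K/k\ll1$.
\end{proof}

Let $f$ have bounded variation. Passing to its right-continuous version changes $g_f$ by $O(1)$, so we may assume $f=\int Y(\,\cdot-t)\,df(t)$ with $Y=1_{[0,\infty)}$. Let $\phi_\alpha$ be a standard mollifier supported in $[-\alpha,\alpha]$, and put $\widetilde f=f*\phi_\alpha$. Then
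\[
f-\widetilde f=\int(Y-Y*\phi_\alpha)(\,\cdot-t)\,df(t).
\]
The function $x\mapsto(Y-Y*\phi_\alpha)(x/N-t)$ is supported in $|x-Nt|\le\alpha N$, and its $i$-th derivative is $O(|x-Nt|^{-i})$. Split it by a smooth dyadic partition of unity in $|x-Nt|$, and apply Lemma \ref{lembump} to each piece. The $O(1)$ integers nearest to $Nt$ are estimated trivially. Minkowski's inequality gives
\[
\|g_{f-\widetilde f}\|_*\ll(1+\sqrt{\alpha N})\int|df| .
\]
So \eqref{approx} holds for small $\alpha$. \qed

\section{Riemann integrable weights}\label{secRI}

The remaining case of Theorem \ref{main} follows from \eqref{approx} and the next lemma, applied to $w=f-\widetilde f$.

\begin{lem}
Let $w$ be Riemann integrable and compactly supported. If $N\to\infty$ and $N\tau(q)^{1+\epsilon}/q\to0$, then $\limsup N^{-1}\|g_w\|_*^2\ll_\epsilon\|w\|_2^2$.
\end{lem}

\begin{proof}
Let $q_0$ be the product of the $k=\lfloor\epsilon\,\omega(q)/2\rfloor$ smallest prime factors of $q$, and put $\rho_0=\varphi(q_0)/q_0$. The $i$-th prime factor is at least $i+1$, so $\rho_0/\rho\le(\omega(q)+1)/(k+1)\ll_\epsilon1$. Extending the sum to all $p\in\ZZ_q$ coprime to $q_0$, we get
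\[
\|g_w\|_*^2\le\frac1\rho\sum_{h,h'}w\Big(\frac hN\Big)w\Big(\frac{h'}N\Big)\sum_{\substack{d\mid q_0\\ (q/d)\mid h^2-h'^2}}\frac{(-1)^{\omega(d)}}d .
\]
The terms with $h'=\pm h$ contribute at most $2(\rho_0/\rho)\sum_hw(h/N)^2$, and $N^{-1}\sum_hw(h/N)^2\to\|w\|_2^2$.

In the other terms, $u=h-h'$ and $v=h+h'$ are nonzero and $O_w(N)$. There are $O_w(N^2\tau(m)/m)$ such pairs with $m\mid uv$. Taking $m=q/d$, we see that these terms contribute
\[
\ll_w\rho^{-1}2^k\,\frac{N^2\tau(q)}q\ll_\epsilon\frac{N^2\tau(q)^{1+\epsilon}}q=o(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Here $1\le q/N=o(\tau(q))$, so $q\to\infty$ and $N=q^{1-o(1)}$. Let $E$ be the number of pairs $0<h,h'<N$ with $h^2\equiv h'^2\bmod q$. Among them are the pairs $(v+u,v-u)$ with
\[
0<u\le N/4<v\le N/2,\qquad\gcd(u,q)=k,\qquad(q/k)\mid v .
\]
For each divisor $k$ with $8q/N\le k\le\sqrt q$, there are $\gg\rho N/k$ choices of $u$ and $\gg Nk/q$ choices of $v$. At least $\tau(q)/2-8q/N$ divisors lie in this range. Hence
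\[
E/N\gg\rho\,\tau(q)N/q\gg_\epsilon\tau(q)^{1-\epsilon}N/q\to\infty .
\]

Take independent random signs $\varepsilon_n$, $n\in\ZZ_q$. For each $p$, the sum $\sum_{0<h<N}\varepsilon_{h^2}e_q(ph^2)$ has second absolute moment $E$ and fourth absolute moment at most $3E^2$. By the Paley--Zygmund inequality, its modulus is at least $\sqrt{E/2}$ with probability at least $1/12$. Let $\mathcal B$ be the Banach space of continuous real functions supported in $[0,1]$. Interpolating a suitable choice of signs, we obtain $f_{q,N}$ in the unit ball of $\mathcal B$ such that
\begin{equation}\label{big}
|g_{f_{q,N}}(p,q,N)|\ge\sqrt{E/2}\quad\text{for at least $\varphi(q)/12$ values of $p\in\ZZ_q^\times$.}
\end{equation}

For $A\in\NN$, let $\mathcal B_A$ consist of those $f\in\mathcal B$ such that, for every $(q,N)$ in the sequence, $|g_f|>A\sqrt N$ holds for at most $\varphi(q)/30$ values of $p$. These sets are closed. If the laws were tight for every $f$, the sets would cover $\mathcal B$. By Baire's theorem some $\mathcal B_A$ would then contain a closed ball of radius $\alpha>0$. By linearity, every $f$ in the unit ball would satisfy $|g_f|\le2A\sqrt N/\alpha$ for all but $\varphi(q)/15$ values of $p$. This contradicts \eqref{big}.
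\end{proof}

\end{document}
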